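\documentclass[prl,aps,nofootinbib,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Self-Calibrating Measurement of the CKM Angle $\gamma$ from $B\to DK$\\ with Arbitrary CP Violation in Charm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
CP violation in $D$ decays shifts the value of $\gamma$ extracted from $B\to DK$ by ${\cal O}(A_{CP}/r_B)$. We show that the Dalitz distributions of $B^\pm\to DK^\pm$ and of flavor-tagged $D^0$ and $\bar D^0$ decays generically obey exactly one quadratic relation, whatever the CP violation in charm. Its coefficients give $\gamma+\alpha_f$ in closed form for every final state $f$, where $\alpha_f$ is the weak phase of the $D$ decay. No threshold data, amplitude model, normalization or measured asymmetry is needed. The shift of $\gamma$ is then at most $\max|\alpha_f|$, to all orders and for any $r_B$, and this bound is optimal. One CP-conserving pair of final states removes the shift and makes every $\alpha_f$ measurable. With two such pairs, $D$ mixing with an arbitrary CP-violating phase leaves an error of order $0.002^\circ$ at most, without mixing input. An explicit estimator converges as $1/(r_B\sqrt N)$ for $N$ events.
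\end{abstract}

\maketitle

{\it Introduction.}---The angle $\gamma=\arg(-V_{ud}V_{ub}^*/V_{cd}V_{cb}^*)$ of the Cabibbo-Kobayashi-Maskawa (CKM) unitarity triangle can be measured with tree-level decays alone. It is therefore the reference against which loop-induced CP violation (CPV) is tested. The latest LHCb combination gives $\gamma=(63.2^{+2.3}_{-2.2})^\circ$~\cite{LHCb26}.

The measurement uses the interference of $D^0$ and $\bar D^0$ in $B\to DK$~\cite{GLW,ADS,GGSZ}, and its irreducible electroweak error is of order $10^{-7}$~\cite{BZ}. In its usual form it assumes that the $D$ decay conserves CP. This assumption is known to fail~\cite{LHCbCPV}:
\begin{eqnarray}
\Delta A_{CP}&=&(-15.4\pm2.9)\times10^{-4},\nonumber\\
A_{CP}^{\rm dir}(\pi^+\pi^-)&=&(23.2\pm6.1)\times10^{-4}.\nonumber
\end{eqnarray}

Wang showed that such asymmetries shift $\gamma$ by ${\cal O}(A_{CP}/r_B)$, where $r_B\simeq0.1$ is the ratio of the two $B$ amplitudes~\cite{Wang} (see also Ref.~\cite{BLGR}). Once this term is corrected, a remainder is left that depends on an unknown strong phase. Martone and Zupan found that a weak phase common to all $D$ decays cannot be separated from $\gamma$~\cite{MZ}. They proposed to fix the other phases with $D\bar D$ threshold data or, by a counting argument, with at least two $B$ channels. The most general treatment known to us is that of Bondar {\it et al.}~\cite{BDPV}. It reduces arbitrary direct CPV in a three-body decay to the one common phase, but it relies on threshold data. The Dalitz methods that work without such data assume CP conservation~\cite{GGSZ,Backus}.

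In this work we show that neither threshold data nor CP conservation is needed. One $B$ channel and a flavor-tagged sample, both unnormalized, determine all weak phases up to the common one. We obtain an exact and optimal bound on the shift of $\gamma$, include CP-violating mixing, and construct an estimator for finite samples.

{\it $\gamma$ measurement via $B\to DK$.}---Let $f$ denote a final state of the $D$ decay together with its position in phase space, and let $\bar f$ be its CP image. We postpone $D$ mixing and write $A_f=A(D^0\to f)$ and $\bar A_f=A(\bar D^0\to f)$. Then
\begin{eqnarray}
A(B^-\to f_DK^-)&\propto&A_f+r_Be^{i(\delta_B-\gamma)}\bar A_f,\nonumber\\
A(B^+\to f_DK^+)&\propto&\bar A_f+r_Be^{i(\delta_B+\gamma)}A_f.\label{eq:amp}
\end{eqnarray}
For an efficiency $\epsilon_f$, define
\begin{equation}
F=\epsilon_f|A_f|^2,\quad \bar F=\epsilon_f|\bar A_f|^2,\quad
Z=\epsilon_fA_f^*\bar A_fe^{-i\gamma}.
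\end{equation}
We keep only states with $Z\neq0$. The event densities of the two flavor-tagged samples ($j=1,2$) and of the $B^\mp$ samples are
\begin{eqnarray}
n_j&=&T_{j1}F+T_{j2}\bar F,\nonumber\\
n_\mp&=&a_\mp F+b_\mp\bar F+g_\mp\,{\rm Re}\,(e^{\pm i\delta_B}Z).\label{eq:rates}
\end{eqnarray}
Equation~\eqref{eq:amp} gives $(a_-,b_-,g_-)\propto(1,r_B^2,2r_B)$ and $(a_+,b_+,g_+)\propto(r_B^2,1,2r_B)$.

We will use much less than this. All constants in Eq.~\eqref{eq:rates} are treated as unknown, subject only to $\det T>0$ and $g_\mp>0$. This allows for arbitrary normalizations, production and bachelor-detection asymmetries, wrong tags, incoherent backgrounds of true $D$ mesons, and the coherence factor of a multibody $B$ decay. The function $\epsilon_f$ is also unknown and need not be CP symmetric. We do assume that it is common to the four samples and that the constants do not depend on $f$.

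With $\lambda_f=\bar A_f/A_f$, CP conservation in the $D$ decay gives $\lambda_f\lambda_{\bar f}=1$. The standard analyses use this to relate the rates at $f$ and $\bar f$.

{\it CP violation effects.}---We now leave $A_f$ and $\bar A_f$ completely free, and define the weak phase
\begin{equation}
\alpha_f=-\tfrac12\arg(\lambda_f\lambda_{\bar f})\pmod\pi .
\end{equation}
It follows that
\begin{equation}
Z_fZ_{\bar f}=|Z_fZ_{\bar f}|\,e^{-2i(\gamma+\alpha_f)}.\label{eq:ZZ}
\end{equation}
For $f=K^+K^-,\pi^+\pi^-$, the parametrization of Ref.~\cite{Wang} reads
\begin{equation}
\lambda_f=\frac{1+r_De^{i(\delta_D+\gamma)}}{1+r_De^{i(\delta_D-\gamma)}}.\label{eq:wang}
\end{equation}
To first order, $A_{CP}=2r_D\sin\gamma\sin\delta_D$ and $\alpha_f=-A_{CP}\cot\delta_D$. The asymmetry changes the extracted $\sin\gamma$ by $A_{CP}/(2r_B\sin\delta_B)$~\cite{Wang}, which now amounts to about $2^\circ$ in $\gamma$ for $\pi^+\pi^-$. The phase $\alpha_f$ is the remainder. The measured asymmetry does not bound it, because $\delta_D$ is unknown.

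The problem is thus to recover $Z$ without relating $f$ to $\bar f$. We use the identity
\begin{equation}
|Z|^2=F\bar F,\label{eq:pure}
\end{equation}
which holds at each point for any amplitudes and any efficiency. In Ref.~\cite{NF} it constrains the charm input of a CP-conserving analysis. Here it calibrates the $B$ samples, in the same way that an ellipse fit calibrates two interferometers~\cite{Foster}.

Two conditions are needed:
\begin{itemize}
\item[(i)] $\sin2\delta_B\ne0$.
\item[(ii)] The nine functions $\lambda_f^{\,k}\lambda_f^{*\,l}$, with $k,l=0,1,2$, are linearly independent.
\end{itemize}
The world average $\delta_B=(128.4\pm2.8)^\circ$ quoted in Ref.~\cite{NF} gives $|\sin2\delta_B|\simeq0.97$. Condition (ii) holds if $\lambda_f$ covers an open subset of the complex plane, since no nonzero polynomial in $\lambda$ and $\lambda^*$ vanishes on such a set. For a three-body decay it is enough that the Jacobian of $(|\lambda_f|,\arg\lambda_f)$ with respect to the two Dalitz variables be nonzero at one point.

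Write $n=(n_D,n_B)$, with $n_D=(n_1,n_2)$ and $n_B=(n_-,n_+)$.

{\bf Result 1.} Under (i) and (ii) there is, up to a factor, exactly one nonzero real symmetric $4\times4$ matrix $Q$ such that
\begin{equation}
n^TQ\,n=0\quad\mbox{for all }f.\label{eq:Q}
\end{equation}
Choose $Q_{--}>0$, and set
\begin{equation}
u=n_B+Q_{BB}^{-1}Q_{BD}\,n_D,\qquad v_\mp=\sqrt{Q_{\mp\mp}}\;u_\mp .\label{eq:u}
\end{equation}
Then
\begin{eqnarray}
\cos2\delta_B&=&-\frac{Q_{-+}}{\sqrt{Q_{--}Q_{++}}},\label{eq:delta}\\
Z&\propto&\frac{v_++v_-}{\cos\delta_B}+i\,\frac{v_+-v_-}{\sin\delta_B},\label{eq:Z}
\end{eqnarray}
with a positive factor independent of $f$. The data therefore determine $\gamma+\alpha_f$ modulo $\pi$ for every $f$, up to one overall sign.

To prove this, note that the linear map from $(F,\bar F,{\rm Re}\,Z,{\rm Im}\,Z)$ to $n$ has determinant $g_-g_+\sin2\delta_B\det T$, which is nonzero by (i). Quadratic relations among the components of $n$ are thus the same as quadratic relations among
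\[
(F,\bar F,e^{i\gamma}Z,e^{-i\gamma}Z^*)=F\,(1,|\lambda_f|^2,\lambda_f,\lambda_f^*).
\]
The ten pairwise products of these entries equal $F^2$ times the nine monomials in (ii). Each monomial occurs once, except $\lambda_f\lambda_f^*$, which comes from both $F\bar F$ and $ZZ^*$. By (ii), Eq.~\eqref{eq:pure} is the only relation. This proves that $Q$ exists and is unique.

Next, let $m_\mp={\rm Re}\,(e^{\pm i\delta_B}Z)$, so that
\begin{equation}
m_\mp=\cos\delta_B\,{\rm Re}\,Z\mp\sin\delta_B\,{\rm Im}\,Z .\label{eq:m}
\end{equation}
Then $m_-^2+m_+^2-2m_-m_+\cos2\delta_B=|Z|^2\sin^22\delta_B$. Hence, for some $C>0$,
\begin{eqnarray}
n^TQn&=&C\big[m_-^2+m_+^2-2m_-m_+\cos2\delta_B\nonumber\\
&&\quad-F\bar F\sin^22\delta_B\big].\label{eq:form}
\end{eqnarray}
By Eq.~\eqref{eq:rates}, $F$ and $\bar F$ depend only on $n_D$, and $(g_-m_-,g_+m_+)=n_B-Ln_D$ for a constant matrix $L$. Comparing coefficients gives
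\begin{eqnarray}
&&Q_{\mp\mp}=C/g_\mp^2,\qquad Q_{-+}=-C\cos2\delta_B/(g_-g_+),\nonumber\\
&&Q_{BD}=-Q_{BB}L.\nonumber
\end{eqnarray}
These imply Eq.~\eqref{eq:delta} and $v_\mp=\sqrt C\,m_\mp$. Inverting Eq.~\eqref{eq:m} gives Eq.~\eqref{eq:Z}. The four solutions of Eq.~\eqref{eq:delta} yield $\pm Z$ and $\pm Z^*$, and Eq.~\eqref{eq:ZZ} completes the proof.

The two conditions can be checked on the data, because $Q$ is not unique if either fails. If (i) fails, the densities obey a linear relation, which may be multiplied by any of them. If only (ii) fails, a relation among the monomials supplies a second form. In particular, any other set of parameters that reproduces the same densities also satisfies (i) and (ii), and obeys Eqs.~\eqref{eq:delta} and \eqref{eq:Z} with the same $Q$.

The overall sign is the usual discrete ambiguity, which is resolved by the phase motion of resonances~\cite{BDPV}. We fix it by $\sin2\delta_B<0$, and quote all weak phases modulo $\pi$.

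{\it Results.}---For any set of final states and any weights $w_f>0$, define
\begin{equation}
\hat\gamma=-\tfrac12\arg\sum_fw_fZ_fZ_{\bar f},\label{eq:ghat}
\end{equation}
where $Z$ comes from Eq.~\eqref{eq:Z} and the sum includes integration over phase space.

{\bf Result 2.} The shift $\hat\gamma-\gamma$ does not depend on $r_B$ or on any constant in Eq.~\eqref{eq:rates}. If $|\alpha_f|\le\alpha_0<\pi/4$ on the chosen set, then
\begin{equation}
|\hat\gamma-\gamma|\le\alpha_0\label{eq:bound}
\end{equation}
for rate asymmetries of any size. No method based on $B^\pm\to DK^\pm$ and charm data, including threshold and mixing data, has a smaller worst-case error under the same hypothesis.

Indeed, Eq.~\eqref{eq:ZZ} gives
\[
\hat\gamma-\gamma=-\tfrac12\arg\sum_fw_f|Z_fZ_{\bar f}|e^{-2i\alpha_f}.
\]
The constants of Eq.~\eqref{eq:rates} enter only through an overall positive factor. Every term lies in the convex cone $|\arg z|\le2\alpha_0<\pi/2$, and so does the sum. This proves Eq.~\eqref{eq:bound}.

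For optimality we use the symmetry of Refs.~\cite{MZ,BDPV},
\[
\bar A_f\to e^{i\phi}\bar A_f,\quad q/p\to e^{-i\phi}q/p,\quad\gamma\to\gamma+\phi,
\]
where $q/p$ is the mixing parameter. It leaves all the rates unchanged and sends $\alpha_f\to\alpha_f-\phi$. Apply it with $\phi=\pm\alpha_0$ to CP-conserving amplitudes. The two resulting models satisfy the hypothesis and predict identical data, but their values of $\gamma$ differ by $2\alpha_0$. Any method is wrong by at least $\alpha_0$ for one of them.

A single reference pair now gives $\gamma$ exactly. For $f=K^\mp\pi^\pm$ in the standard model, each $D$ amplitude carries one CKM factor at leading order in $G_F$. The ratio of the two interfering $B^-$ decay chains has the weak phase of $V_{ub}V_{cd}/(V_{cb}V_{ud})$, which is $-\gamma$ modulo $\pi$. Thus $\alpha_{K\pi}=0$. Since $Q$ is the same for all modes, it can be found from one Dalitz plot and applied to the two-body yields:
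\begin{eqnarray}
\gamma&=&-\tfrac12\arg(Z_{K^-\pi^+}Z_{K^+\pi^-}),\nonumber\\
\alpha_f&=&-\tfrac12\arg\frac{Z_fZ_{\bar f}}{Z_{K^-\pi^+}Z_{K^+\pi^-}}.\label{eq:exact}
\end{eqnarray}
The calibrating mode may violate CP arbitrarily, and the $K\pi$ strong phase is not needed.

For $K^+K^-$ and $\pi^+\pi^-$, Eq.~\eqref{eq:exact} makes the remainder of Ref.~\cite{Wang} a measured quantity. The direct asymmetry fixes $|\lambda_f|$, so $\lambda_f=|\lambda_f|e^{-i\alpha_f}$ is known. Equation~\eqref{eq:wang} then gives the penguin parameters,
\[
r_De^{i\delta_D}=\frac{1-\lambda_f}{\lambda_fe^{-i\gamma}-e^{i\gamma}}.
\]

We next include $D$ mixing, which was studied in Refs.~\cite{GSZ,mixing}. We assume CPT and integrate over the decay time $\tau$, in units of the lifetime. The acceptance $\omega(\tau)\ge0$ is unknown but common to all samples and final states. With $\xi=q/p$, the evolution in the basis $(D^0,\bar D^0)$ is
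\begin{eqnarray}
&&U=U_+P_++U_-P_-,\quad U_\pm=e^{-\tau/2\mp(y+ix)\tau/2},\nonumber\\
&&P_\pm=\frac{1\pm S}{2},\qquad S=\begin{pmatrix}0&1/\xi\\ \xi&0\end{pmatrix}.\nonumber
\end{eqnarray}
Let $I_{kl}=\int\omega\,U_kU_l^*\,d\tau$, and define
\begin{eqnarray}
\kappa&=&|I_{+-}|/\sqrt{I_{++}I_{--}}\le1,\nonumber\\
\bar U&=&\sqrt{I_{++}}\,P_++\sqrt{I_{--}}\,e^{-i\arg I_{+-}}P_-\;\propto\;1+\vartheta S.\nonumber
\end{eqnarray}
The last relation defines $\vartheta$. We take $\kappa>0$ and $|\vartheta\xi^{\pm1}|<1$, as is amply true for charm.

{\bf Result 3.} For any $x$, $y$ and $\xi$, the time-integrated densities have exactly the form of Eq.~\eqref{eq:rates}, with $\lambda_f$ replaced by
\begin{equation}
\lambda_f'=\frac{\lambda_f+\vartheta/\xi}{1+\vartheta\xi\lambda_f},\label{eq:mob}
\end{equation}
and with $\gamma$ and $\delta_B$ each moved by at most $\chi_0=\arcsin[(1-\kappa)/(1+\kappa)]$. If (i) holds for the moved $\delta_B$, two generic reference pairs with $\lambda_f\lambda_{\bar f}=1$ determine $\gamma$ without mixing input, with
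\begin{equation}
|\delta\gamma|\le\chi_0+\tfrac12\arcsin|\vartheta\xi|^2+\tfrac12\arcsin|\vartheta/\xi|^2 .\label{eq:mixbound}
\end{equation}

For the proof, let $\rho$ be the density matrix of the $D$ meson at production, and let $\eta=(1-\kappa)/2$. Then
\begin{equation}
\int\omega\,U\rho\,U^\dagger d\tau=\bar U\big[(1-\eta)\rho+\eta\,S\rho S^\dagger\big]\bar U^\dagger,\label{eq:flip}
\end{equation}
because on both sides the coefficient of $P_k\rho P_l^\dagger$ is $I_{kl}$. We absorb $\bar U$ into the row vector $(A_f,\bar A_f)$. This gives Eq.~\eqref{eq:mob}, and it preserves (ii) because $\bar U$ is invertible.

The square bracket mixes the diagonal entries of $\rho$ among themselves by a matrix of determinant $\kappa>0$. This only redefines $T$, $a_\mp$ and $b_\mp$. The off-diagonal entry becomes
\[
(1-\eta)\rho_{21}+\eta\,(\xi/\xi^*)\,\rho_{21}^*.
\]
It remains zero for the tagged samples. For $B^\mp$ its phase $\pm\delta_B-\gamma$ changes by at most $\arcsin[\eta/(1-\eta)]=\chi_0$. Taking half the sum and half the difference of these two phases proves the first statement. We call the moved weak phase $\gamma'$.

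By Eq.~\eqref{eq:form}, $n^TQn-u^TQ_{BB}u$ is a product of two linear forms in $n_D$, proportional to $F$ and $\bar F$. The condition $\det T>0$ tells them apart. The data thus give $W_f=Z/F=\lambda_f'e^{-i\gamma'}$ up to a real constant. Inverting Eq.~\eqref{eq:mob}, the relation $\lambda_f\lambda_{\bar f}=1$ becomes
\[
(1-\vartheta^2\xi^2)\lambda_f'\lambda_{\bar f}'+\vartheta(\xi-\xi^{-1})(\lambda_f'+\lambda_{\bar f}')=1-\vartheta^2/\xi^2 .
\]
Every reference pair therefore obeys
\begin{eqnarray}
&&W_fW_{\bar f}+c_1(W_f+W_{\bar f})=c_0,\nonumber\\
&&\arg c_0=-2\gamma'+\arg\frac{1-\vartheta^2/\xi^2}{1-\vartheta^2\xi^2},\nonumber
\end{eqnarray}
with the same $c_0$ and $c_1$. Two pairs with different $W_f+W_{\bar f}$ fix both constants. Taking $-\frac12\arg c_0$ as the value of $\gamma$, and using $|\arg(1-z)|\le\arcsin|z|$, gives Eq.~\eqref{eq:mixbound}.

To second order in $x$ and $y$,
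\[
\chi_0=\frac{x^2+y^2}{4}\big(\langle\tau^2\rangle-\langle\tau\rangle^2\big),\quad
|\vartheta|^2=\frac{x^2+y^2}{4}\langle\tau\rangle^2,
\]
where the averages use the weight $\omega e^{-\tau}$. For $|\xi|\simeq1$ and any $\arg\xi$, the bound is therefore $(x^2+y^2)\langle\tau^2\rangle/4$. With $|x|\simeq0.42\%$, $|y|\simeq0.62\%$~\cite{LHCb26} and a flat acceptance, this is $3\times10^{-5}$ rad, or about $0.002^\circ$. It has no linear term and no factor $1/r_B$. If mixing conserves CP, then $c_1=0$, one pair suffices, and the bound reduces to $\chi_0$.

Finally, Eq.~\eqref{eq:Q} refers to densities, whereas an experiment records events. Both $Q$ and $\hat\gamma$ depend only on quadratic moments, which can be estimated by counting pairs of events, as in Ref.~\cite{BR}. Choose nine squares $\Omega_i$ in a Dalitz plot such that the matrices $H_i=\int_{\Omega_i}nn^T$ are linearly independent. If the densities are continuous and (i) and (ii) hold on that plot, small squares around nine suitable points have this property. Choose also a square $\Omega_0$ that is disjoint from its CP image.

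Cut each square into $M$ equal square cells $c$ of area $\sigma$. The counts $N_{jc}$, with $j\in\{1,2,-,+\}$, are independent Poisson variables of mean $\mu_{jc}=N\int_cn_j$. Form
\begin{eqnarray}
(\hat H_i)_{jk}&=&\frac1{N^2\sigma}\sum_{c\subset\Omega_i}\big(N_{jc}N_{kc}-\delta_{jk}N_{jc}\big),\nonumber\\
\hat G_{jk}&=&\frac1{N^2\sigma}\sum_{c\subset\Omega_0}N_{jc}N_{k\bar c}.\nonumber
\end{eqnarray}
Solve the nine linear equations ${\rm tr}(\hat Q\hat H_i)=0$ for $\hat Q$. Equations~\eqref{eq:u}--\eqref{eq:Z} then give $Z$ as a linear form $\zeta^Tn$. The estimator is
\[
\hat\gamma_N=-\tfrac12\arg(\zeta^T\hat G\zeta).
\]

{\bf Result 4.} Suppose that $F$, $\bar F$ and $Z$ are Lipschitz on these squares and on the image of $\Omega_0$, and that $|\alpha_f|<\pi/4$ on $\Omega_0$. Suppose also that $r_B\le1$ and that $T^{\pm1}$, $a_\mp$, $b_\mp$ and $(g_\mp/r_B)^{\pm1}$ are bounded. Let $N_e=r_B^2N\to\infty$, with $\sqrt{N_e}\le M\le N_e$. Then
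\begin{equation}
\hat\gamma_N=\hat\gamma+{\cal O}\big(1/(r_B\sqrt N)\big)\label{eq:rate}
\end{equation}
in probability, where $\hat\gamma$ is Eq.~\eqref{eq:ghat} with unit weight on $\Omega_0$.

To see this, write $n=Rm$ with $m=(F,\bar F,m_-,m_+)$. The matrix $R$ is block triangular, and its lower diagonal block is ${\rm diag}(g_-,g_+)$. Such a change of variables leaves Eq.~\eqref{eq:delta} and the forms $v_\mp$ unchanged, so $\hat\gamma_N$ may be computed in the variables $m$. In these variables the exact moments do not contain $r_B$, and $R^{-1}={\cal O}(1/r_B)$.

The expectation of $\hat H_i$ is the exact moment with $m$ replaced by its cell average $m_c$. The bias is $-\sum_c\int_c(m-m_c)(m-m_c)^T$. It is ${\cal O}(1/M)$, since $m$ varies by ${\cal O}(M^{-1/2})$ within a cell.

With $e_j=N_{jc}-\mu_j$, the fluctuation of one summand is
\[
\mu_je_k+\mu_ke_j+(e_je_k-\delta_{jk}N_{jc}).
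\]
Here $\mu_j={\cal O}(N/M)$, the variance of $e_j$ is $\mu_j$, and the variance of the bracket is $(1+\delta_{jk})\mu_j\mu_k$. Passing to the variables $m$ costs one factor $1/r_B$ in the linear terms, because $R^{-1}\mu=N\sigma m_c$, and two such factors in the bracket. Summing over the $M$ independent cells, the mean squared error of $\hat H_i$ is
\[
{\cal O}\big(M^{-2}+N_e^{-1}+MN_e^{-2}\big)={\cal O}(N_e^{-1}).
\]
The same argument applies to $\hat G$, whose two factors are independent. A two-body mode is the case of one cell with no bias.

Near the exact moments, the nine equations have rank nine, $|\cos2\delta_B|<1$, and $\int_{\Omega_0}Z_fZ_{\bar f}\ne0$. So $\hat\gamma_N$ is a smooth function of the moments, and Eq.~\eqref{eq:rate} follows. This is the same scaling as when the $D$ amplitudes are known.

{\it Discussions.}---The main experimental assumption is the common $\epsilon_f$. It can be dropped for the tagged samples if $B\to D\pi$ shares the efficiency of $B\to DK$. Suppose that the four $B$ densities are linearly independent, so that they span the space $V$ generated by $F$, $\bar F$, ${\rm Re}\,Z$ and ${\rm Im}\,Z$. Let $t_j=T_{j1}F+T_{j2}\bar F\in V$. The tagged samples measure $t_1/t_2$ whatever their own common efficiency.

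Now look for $X,Y\in V$ with $X/Y=t_1/t_2$. The quadratic form $Xt_2-Yt_1$ vanishes on the data, so by Result 1 it is a multiple of $|Z|^2-F\bar F$. It also vanishes when the variables $F$ and $\bar F$ are set to zero, so the multiple is zero. Since $t_1$ and $t_2$ are independent linear forms, $(X,Y)\propto(t_1,t_2)$. The tagged densities are thereby recovered with the efficiency of the $B$ samples.

Neutral-kaon CPV and coherent regeneration are included in $A_f$ and $\bar A_f$ if $f$ specifies the kaon trajectory and decay time. They then act only through $\alpha_f$, without the factor $1/r_B$ discussed in Ref.~\cite{kaon}. If these variables are integrated out, Eq.~\eqref{eq:pure} is violated only at second order in these effects.

It is essential that the cells shrink as the samples grow. In a fixed bin, Eq.~\eqref{eq:pure} is only the inequality $|\int Z|^2\le\int F\int\bar F$. If this is strict in every bin, a small change of $\delta_B$ can be absorbed into the bin integrals of $Z$. This is why the binned analysis of Ref.~\cite{BDPV} needs additional input.

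Our gain over Refs.~\cite{MZ,BDPV} lies in the weaker assumptions and in the exact bounds. We do not claim a smaller statistical error. The coefficient in Eq.~\eqref{eq:rate} depends on the amplitudes and on the chosen regions, and we have not evaluated it. We have also neglected detector resolution and backgrounds without a true $D$ meson. Assessing these points requires a simulation.

{\it Conclusions.}---The $B^\pm\to DK^\pm$ and flavor-tagged distributions calibrate one another through a single quadratic relation that does not rely on CP symmetry. This removes the ${\cal O}(A_{CP}/r_B)$ shift of $\gamma$ to all orders, without a measurement of $A_{CP}$ and without threshold data. What remains is bounded by the largest weak phase in the $D$ decays used, which is the best possible bound. With CP-conserving reference modes these weak phases become observables, and charm CPV in decay and mixing affects $\gamma$ only at order $x^2+y^2$.

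\end{document}
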